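# A short proof of the integral formulation of 3-D Navier-Stokes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the periodic Navier-Stokes problem
$$v_t-\nu\Delta v=-\mathcal P[v\cdot\nabla v]+f,\qquad v(x,0)=v_0(x),\qquad x\in\mathbb T^3,\tag{$*$}$$
Costin, Luo and Tanveer showed that $v-v_0$ is the Laplace transform, in $1/t^n$, of the unique solution of an integral equation. Their proof rests on kernel estimates that are uniform in the wave number and come from the asymptotics of special functions.

We give a proof without such estimates. A single contraction, independent of $n$, solves $(*)$ in a disc $\operatorname{Re}(1/t)>1/T$, and the Laplace transform is inverted afterwards. For $n=1$ the argument needs half a derivative of $v_0$ instead of two, which is optimal.

## 1. Introduction

The velocity of an incompressible fluid in the $2\pi$-periodic box obeys the Navier-Stokes (NS) equations
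$$v_t-\nu\Delta v=-\mathcal P[v\cdot\nabla v]+f(x),\qquad v(x,0)=v_0(x).\tag{1.1}$$
Here $\mathcal P$ is the Hodge projection, and $v_0$, $f$ are divergence-free with mean zero. For $k\in\mathbb Z^3\setminus\{0\}$ put $\lambda=\nu|k|^2$. The Fourier coefficients satisfy
$$\hat v_t+\lambda\hat v=Q(\hat v,\hat v)+\hat f,\qquad Q(a,b)=-i\sum_{j=1}^3k_jP_k[a_j\,\hat*\,b],\tag{1.2}$$
where $\hat*$ is convolution in $k$ and $P_k$ is the orthogonal projection onto $k^\perp$. In particular,
$$|Q(a,b)|\le |k|\,\big(|a|\,\hat*\,|b|\big).\tag{1.3}$$

Costin, Luo and Tanveer [4] represent the solution as
$$\hat v=\hat v_0+\mathcal L\hat U,\qquad \mathcal L\hat U(k,t):=\int_0^\infty \hat U(k,q)e^{-q/t^n}dq,\qquad n\ge1.\tag{1.4}$$
The function $\hat U$ solves the integral equation
$$\hat U(k,q)=\int_0^q\mathcal G(q,q';k)\hat R(k,q')\,dq'+\hat U^{(0)}(k,q)=:\mathcal N[\hat U](k,q),\tag{1.5}$$
where
$$\hat R(q)=Q(\hat v_0,\hat U(q))+Q(\hat U(q),\hat v_0)+\int_0^qQ(\hat U(q'),\hat U(q-q'))\,dq'.$$
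We recall $\mathcal G$ and $\hat U^{(0)}$ in §3. In this formulation, bounds on the growth of $\hat U$ give lower bounds on the existence time of $v$. The case $n=1$ originates in work of Costin and Tanveer [5], and Rosenblatt and Tanveer [11] extended it to the Boussinesq system.

All three papers prove that $\mathcal N$ is a contraction. To absorb the factor $|k|$ in (1.3), they need a bound on $|k|\mathcal G$ that is uniform in $k$. For $n=1$ it comes from products of Bessel functions. For $n\ge2$ it comes from steepest descent and the Stokes lines of an ODE of order $n+1$ [4, Lemmas 4.1, 4.4 and §12.1]. Nonlinear estimates in two weighted convolution algebras then follow [4, §5].

We solve the nonlinear problem in $t$ instead. The identity $|t|^2/\operatorname{Re}t=1/\operatorname{Re}(1/t)$ shows that the usual Duhamel iteration converges in the whole disc $\operatorname{Re}(1/t)>1/T$, although the disc is tangent to the imaginary axis, where dissipation is lost. This one disc is large enough for Laplace inversion for every $n\ge1$. The kernel $\mathcal G$ then appears only at fixed $k$, in an application of Fubini's theorem.

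The tools are classical. The iteration goes back to Fujita and Kato [7], and time analyticity is well known, see [6], [8]. Norms with the time supremum inside the Fourier sum are used in [3], [1]. The disc is that of the Nevanlinna-Sokal theorem [13]. Lemma 4.2 is a variant of the standard inversion in a sector [14], [2, §2.6]. Contour inversion also occurs in [4, §7], where it serves to study large $q$ after existence has been proved.

**Notation.** We write $\|\cdot\|$ for the $l^1$ norm in $k$. Powers and sectors are taken on the Riemann surface of the logarithm. A *classical solution* on $(0,T_0)$ is a divergence-free solution of (1.1), continuous on $\mathbb T^3\times[0,T_0)$, with $v_t,\nabla v,\nabla^2v$ continuous for $t>0$. Constants $C,c>0$ never depend on $k$.

## 2. Main results

Let
$$\mathcal A_\alpha=\Big\{\hat U:\int_0^\infty e^{-\alpha q}\|\hat U(\cdot,q)\|\,dq<\infty\Big\},$$
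$$D_T=\{t:\operatorname{Re}(1/t)>1/T\},\qquad \mathcal S=\{q:|\arg q|<(n-1)\pi/2\}.$$
The set $D_T$ is the open disc with diameter $(0,T)$. The linear part of (1.2) has the solution
$$\hat v^{(0)}=e^{-\lambda t}\hat v_0+(1-e^{-\lambda t})\hat f/\lambda .$$

**Assumptions 1.** Let $\nu>0$, $n\ge1$ and $\hat v_0,\hat f\in l^1$. If $n=1$, let also $|k|^{1/2}\hat v_0\in l^1$. We take $\alpha>T^{-n}$, where $T$ is so small that
$$4\epsilon M<1,\qquad M:=\sum_k\sup_{t\in D_T}|\hat v^{(0)}(k,t)|,\quad \epsilon:=\kappa\sqrt{T/\nu},\quad \kappa:=\sup_{x>0}\frac{1-e^{-x}}{\sqrt x}\le1.\tag{2.1}$$
Since $M\le M_0:=\|\hat v_0\|+2\|\hat f/\lambda\|$, every $\alpha>(16M_0^2/\nu)^n$ qualifies.

**Theorem 2.1** ([4, Theorem 2.1]). *Under Assumptions 1 the following hold.*

*(i) Equation (1.5) has exactly one solution $\hat U\in\mathcal A_\alpha$. If $n>1$, it is an analytic $l^1$-valued function in $\mathcal S$. On each closed subsector there are $C,\beta$ such that $e^{-\beta|q|}\|\hat U(\cdot,q)\|$ is at most $C/|q|$ and is integrable along every ray.*

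*(ii) Formula (1.4) defines a classical solution on $(0,\alpha^{-1/n})$. This remains true for any smaller $\alpha>0$ with $\hat U\in\mathcal A_\alpha$.*

*(iii) Let $v$ be any classical solution on $(0,T_0)$, and suppose also that $\alpha>T_0^{-n}$. Then (1.4) holds on $(0,\alpha^{-1/n})$. Thus the inverse Laplace transform of $\tau\mapsto\hat v(k,\tau^{-1/n})-\hat v_0(k)$ exists, lies in $\mathcal A_\alpha$ and solves (1.5).*

Sections 3 and 4 contain the whole proof.

**Remark 2.1.** In [4], $\alpha$ is assumed large in the sense of Proposition 5.11 there, which for $n=1$ also requires $|k|^2\hat v_0\in l^1$. Those hypotheses imply Assumptions 1 (§6.1). Neither restriction can simply be dropped. For $n=1$, part (i) can fail if $|k|^{1/2}\hat v_0\notin l^1$ (§6.2). For every $n$, part (iii) is false if $\alpha>T_0^{-n}$ is the only condition on $\alpha$ (Proposition 5.1).

The same lemmas shorten the proof of the companion result for unforced flow, as shown in §5.

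**Theorem 2.2** ([4, Theorem 2.2]). *Let $f=0$, let $v_0$ be real with $\hat v_0\in l^1$, and suppose the classical solution is global. For each sufficiently large $n$ there is $c>0$ such that $\|\hat U(\cdot,q)\|=O(e^{-cq^{1/(n+1)}})$ as $q\to+\infty$.*

## 3. The integral equation and its relation to NS

Duhamel's form of (1.2) is
$$\hat v=\hat v^{(0)}+B[\hat v,\hat v],\qquad B[a,b](k,t)=t\int_0^1e^{-\lambda t(1-s)}Q(a,b)(k,st)\,ds.\tag{3.1}$$
For $\mu\ge0$ let $E_\mu(q)=0$ if $q\le0$, and
$$E_\mu(q)=\sum_{j\ge0}\frac{(-\mu)^jq^{(j+1)/n-1}}{j!\,\Gamma((j+1)/n)}\qquad\text{if }q>0.$$
Termwise integration gives $\mathcal LE_\mu=te^{-\mu t}$ and $\mathcal L|E_\mu|\le te^{\mu t}$. The kernel and inhomogeneous term of [4] are
$$\mathcal G(q,q';k)=\int_0^1E_{\lambda(1-s)}(q-q's^{-n})\,ds,\qquad \hat U^{(0)}(k,q)=\hat v_1(k)\,\mathcal G(q,0;k),\tag{3.2}$$
where $\hat v_1=-\lambda\hat v_0+Q(\hat v_0,\hat v_0)+\hat f$.

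**Note.** For $n=1$, the kernel equals $\frac{\pi z'}{z}\big(J_1(z')Y_1(z)-J_1(z)Y_1(z')\big)$, with $z=2\sqrt{\lambda q}$ and $z'=2\sqrt{\lambda q'}$ [11, §3.1]. The opposite sign in [4, §4] is a misprint. We do not use this closed form.

The next two lemmas are routine. Their proofs follow those of [4, Lemmas 4.6 and 12.1] and the usual energy argument. They need only $\hat v_0,\hat f\in l^1$.

**Lemma 3.1.** *Let $\alpha>0$ be arbitrary and $\hat U\in\mathcal A_\alpha$. Then $\hat U$ solves (1.5) if and only if $\hat v=\hat v_0+\mathcal L\hat U$ solves (3.1) on $(0,\alpha^{-1/n})$.*

*Proof.* Fix $k$ and $0<t<\alpha^{-1/n}$. By (1.3) and the convolution theorem, $e^{-\alpha q}\hat R(k,q)$ is integrable and $\mathcal L\hat R=Q(\hat v,\hat v)-Q(\hat v_0,\hat v_0)$. By (3.2),
$$\mathcal L\,\mathcal G(\cdot,q';k)=t\int_0^1e^{-\lambda t(1-s)}e^{-q'/(st)^n}ds,\qquad \mathcal L\,|\mathcal G(\cdot,q';k)|\le te^{\lambda t}e^{-q'/t^n}.$$
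The inequality justifies Fubini's theorem, which gives
$$\mathcal L\,\mathcal N[\hat U]=t\int_0^1e^{-\lambda t(1-s)}\big(\mathcal L\hat R(k,st)+\hat v_1\big)\,ds=\hat v^{(0)}+B[\hat v,\hat v]-\hat v_0 .$$
The Laplace transform is injective, so both implications follow. ∎

**Lemma 3.2.** *(a) If $\hat v$ solves (3.1) on $(0,T_0)$ and $\sum_k\sup_t|\hat v(k,t)|<\infty$, then $v$ is a classical solution.*

*(b) Classical solutions are unique.*

*Proof.* (a) By (3.1), each mode is continuous, is orthogonal to $k$, and solves (1.2). Put $w_\delta(k)=\sup_{\delta<t<T_0}|\hat v(k,t)|$. Integrating (1.2) from time $\delta$ gives, for $0\le\delta<\delta'<T_0$,
$$w_{\delta'}\le e^{-\lambda(\delta'-\delta)}w_\delta+\lambda^{-1}\big(|k|(w_\delta\,\hat*\,w_\delta)+|\hat f|\big).$$
The case $\delta=0$ shows that $|k|w_{\delta'}\in l^1$ for all $\delta'>0$. Since $|k|(w_\delta\,\hat*\,w_\delta)\le2(|k|w_\delta)\,\hat*\,w_\delta$, the case $\delta>0$ then shows that $|k|^2w_{\delta'}\in l^1$. So the Fourier series of $v$ converges uniformly up to $t=0$, and those of $\nabla v$, $\nabla^2v$ and $v_t$ converge uniformly for $t>\delta'$.

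(b) The difference $d=\tilde v-v$ of two solutions satisfies $d_t-\nu\Delta d=-\mathcal P\sum_j\partial_j(\tilde v_jd+d_jv)$. On a compact time interval let $K=\sup(|v|+|\tilde v|)$. Then
$$\tfrac12\tfrac{d}{dt}\|d\|_{L^2}^2\le K\|d\|_{L^2}\|\nabla d\|_{L^2}-\nu\|\nabla d\|_{L^2}^2\le\tfrac{K^2}{4\nu}\|d\|_{L^2}^2 .$$
As $d$ vanishes initially, $d=0$. ∎

## 4. Existence of a solution to (1.5)

We begin with the nonlinear step.

**Lemma 4.1.** *If (2.1) holds, then (3.1) has a solution analytic in $D_T$ such that $w(k):=\sup_{D_T}|\hat v(k,t)|$ satisfies $\|w\|\le2M$. Moreover,*
$$|B[\hat v,\hat v](k,t)|\le\min\Big\{|k||t|,\ \frac{\kappa}{\sqrt{\nu\operatorname{Re}(1/t)}}\Big\}\,(w\,\hat*\,w)(k).\tag{4.1}$$

*Proof.* Let $X$ be the Banach space of families $a(k,\cdot)$ analytic in $D_T$, with norm $\sum_k\sup_{D_T}|a(k,t)|$. If $t\in D_T$ and $0<s\le1$, then $st\in D_T$, so $B$ preserves analyticity. Furthermore,
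$$|k||t|\int_0^1|e^{-\lambda t(1-s)}|\,ds=|k||t|\,\frac{1-e^{-\lambda\operatorname{Re}t}}{\lambda\operatorname{Re}t}\le\frac{\kappa|t|}{\sqrt{\nu\operatorname{Re}t}}=\frac{\kappa}{\sqrt{\nu\operatorname{Re}(1/t)}}\le\epsilon,$$
and the left side is also at most $|k||t|$. With (1.3) this gives $\|B[a,b]\|_X\le\epsilon\|a\|_X\|b\|_X$. Hence $a\mapsto\hat v^{(0)}+B[a,a]$ maps the closed ball of radius $2M$ into itself, with Lipschitz constant $4\epsilon M<1$. Its fixed point satisfies (4.1) by the same bounds. ∎

For the inversion we allow $T=\infty$, so that $D_\infty$ is the right half-plane.

**Lemma 4.2.** *Let $n>1$. Let $g$ be analytic in $D_T$, with values in $l^1$ or $\mathbb C$, and suppose $\|g(t)\|\le K(\operatorname{Re}(1/t))^{-1/2}$. Then $g=\mathcal LW$ on $(0,T)$, where $W$ is analytic in $\mathcal S$. On each closed subsector, for suitable $C$ and $\beta$,*
$$\|W(q)\|\le C|q|^{1/(2n)-1}e^{\beta|q|}.\tag{4.2}$$
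*On $\mathbb R^+$ any $\beta>T^{-n}$ may be used. If $T=\infty$, any $\beta>0$ may be used on any closed subsector, with $C$ independent of $\beta$.*

*Proof.* The function $F(\tau)=g(\tau^{-1/n})$ is analytic in the simply connected domain
$$\Omega=\{\tau:|\arg\tau|<n\pi/2,\ \operatorname{Re}\tau^{1/n}>1/T\}.$$
Fix $0\le\phi_0<(n-1)\pi/2$, and choose $\eta\in(0,\pi/2)$ with $\psi:=\phi_0+\pi/2+\eta<n\pi/2$. Within the sector $|\arg\tau|\le\psi$, the domain $\Omega$ contains all large $\tau$, and $\|F(\tau)\|\le C|\tau|^{-1/(2n)}$. The points of the wedge
$$V=\{\beta+re^{i\theta}:r\ge0,\ |\theta|\le\pi/2+\eta\}$$
have modulus at least $\max(\beta,r)\cos\eta$. So $e^{-i\phi}V\subset\Omega$ for all $|\phi|\le\phi_0$ if $\beta$ is large, and for every $\beta>0$ if $T=\infty$. Orient $\partial V$ upwards and set
$$W(q)=\frac1{2\pi i}\int_{e^{-i\phi}\partial V}e^{q\tau}F(\tau)\,d\tau,\qquad|\arg q-\phi|<\eta.\tag{4.3}$$
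The integrand decays exponentially. The integral is therefore analytic in $q$ and, by Cauchy's theorem, independent of the admissible $\phi,\beta,\eta$. This defines $W$ in $\mathcal S$. Taking $\phi=\arg q$ gives
$$\|W(q)\|\le Ce^{\beta|q|}\int_0^\infty e^{-|q|r\sin\eta}\,r^{-1/(2n)}dr,$$
which is (4.2).

Now let $\phi=0$ and $\beta>T^{-n}$. Concavity of $\log\cos$ gives $\operatorname{Re}\tau^{1/n}\ge(\operatorname{Re}\tau)^{1/n}$ in the right half-plane, so $\Omega$ contains $\{\operatorname{Re}\tau\ge\beta\}$. As $\Omega$ is open and contains all large $\tau$ with $|\arg\tau|\le\psi$, it contains $V$ once $\eta$ is decreased enough. For real $\tau_0>\beta$, Fubini's theorem and Cauchy's formula in $V$ give
$$\int_0^\infty e^{-q\tau_0}W(q)\,dq=\frac1{2\pi i}\int_{\partial V}\frac{F(\tau)}{\tau_0-\tau}\,d\tau=F(\tau_0).\qquad∎$$

**Proof of Theorem 2.1.** Let $\hat v$ and $w$ be as in Lemma 4.1. Then
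$$\hat v-\hat v_0=(1-e^{-\lambda t})\,\hat c+B[\hat v,\hat v],\qquad\hat c:=\hat f/\lambda-\hat v_0 .$$
We shall write $1-e^{-t}=\mathcal L\Phi$ and $B[\hat v,\hat v]=\mathcal LW$. By scaling, $\hat v-\hat v_0=\mathcal L\hat U$ with
$$\hat U(k,q)=\hat c(k)\,\lambda^n\Phi(\lambda^nq)+W(k,q).\tag{4.4}$$
By Lemma 3.1, existence follows once both terms are shown to lie in $\mathcal A_\alpha$.

*The case $n>1$.* By (4.1), Lemma 4.2 provides $W$, analytic in $\mathcal S$. Choosing $T^{-n}<\beta<\alpha$ on $\mathbb R^+$ shows that $W\in\mathcal A_\alpha$.

In $D_\infty$ we have $|1-e^{-t}|^2\le2|t|\le2/\operatorname{Re}(1/t)$, so the lemma also provides $\Phi$. With $\beta=1/|q|$ it gives $|\Phi(q)|\le C|q|^{1/(2n)-1}$ on closed subsectors. Constants contribute nothing to (4.3), so we may also replace $F$ there by $-e^{-\tau^{-1/n}}$, which is $O(|\tau|)$ on the contour. With the same $\beta$ this gives $|\Phi(q)|\le C|q|^{-2}$.

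Thus $q\Phi(q)$ is bounded on closed subsectors, and $\Phi$ is integrable along rays. The first term of (4.4) is therefore dominated by $C|\hat c(k)|/|q|$, so it is analytic with values in $l^1$. The integral of its norm along a ray equals $\|\hat c\|\int|\Phi|\,d|q|<\infty$. This proves existence and the statements about $\mathcal S$.

*The case $n=1$.* Termwise integration shows that
$$\Phi(q)=\sum_{j\ge0}\frac{(-q)^j}{j!\,(j+1)!}=q^{-1/2}J_1(2\sqrt q).$$
Since $|J_1(z)|\le Cz^{-1/2}$, we get $\int_0^\infty e^{-\alpha q}\lambda|\Phi(\lambda q)|\,dq\le C|k|^{1/2}$. So the first term of (4.4) is in $\mathcal A_\alpha$.

For the second term we use the Paley-Wiener theorem [12, Theorem 19.2]: if $F$ is analytic for $\operatorname{Re}\tau>a$ and $\int|F(x+iy)|^2dy\le K$ for all $x>a$, then $F(\tau)=\int_0^\infty e^{-q\tau}W(q)\,dq$ with $2\pi\int_0^\infty e^{-2aq}|W|^2dq\le K$. Apply it to $F(\tau)=B[\hat v,\hat v](k,1/\tau)$, with $a=1/T$. By (4.1) we may take
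$$K=(w\,\hat*\,w)(k)^2\int_{\mathbb R}\min\{|k|/|y|,\epsilon\}^2dy=4\epsilon|k|\,(w\,\hat*\,w)(k)^2 .$$
As $\alpha>1/T$, the Cauchy-Schwarz inequality gives
$$\int_0^\infty e^{-\alpha q}|W(k,q)|\,dq\le C|k|^{1/2}(w\,\hat*\,w)(k).\tag{4.5}$$
To sum over $k$, use the bounded subadditive weight $\omega=\min(|k|^{1/2},N)$ and the inequality $w\le|\hat v_0|+2|\hat f|/\lambda+\epsilon\,w\,\hat*\,w$. They give
$$\|\omega\,(w\,\hat*\,w)\|\le2\|w\|\,\|\omega w\|\le4M\big\||k|^{1/2}(|\hat v_0|+2|\hat f|/\lambda)\big\|+4\epsilon M\,\|\omega\,(w\,\hat*\,w)\|.$$
Absorb the last term and let $N\to\infty$. The right side of (4.5) is thus summable, and $W\in\mathcal A_\alpha$.

*Uniqueness, (ii) and (iii).* Let $\hat U\in\mathcal A_\alpha$ be any solution of (1.5), for any $\alpha>0$. On $(0,\alpha^{-1/n})$ we have $|\mathcal L\hat U(k,t)|\le\int_0^\infty e^{-\alpha q}|\hat U(k,q)|\,dq$, which is summable in $k$. By Lemmas 3.1 and 3.2(a), $\hat v_0+\mathcal L\hat U$ defines a classical solution. This is (ii). By Lemma 3.2(b), every classical solution coincides with it on their common interval. Since $\mathcal L$ is injective, this gives both (iii) and the uniqueness in (i). ∎

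## 5. The exponential rate $\alpha$

This section and the Appendix are not used in the proof of Theorem 2.1.

**Proof of Theorem 2.2.** We follow the plan of [4, §7], with Lemma 4.1 supplying the analyticity. Since $\|\hat v\|\le C\|\Delta v\|_{L^2}$, we have
$$\tfrac12\tfrac d{dt}\|\nabla v\|_{L^2}^2+\nu\|\Delta v\|_{L^2}^2\le C\|\nabla v\|_{L^2}\|\Delta v\|_{L^2}^2 .$$
The energy identity gives $\int_0^\infty\|\nabla v\|_{L^2}^2dt<\infty$, so $C\|\nabla v\|_{L^2}<\nu/2$ at some time. From then on $\|\nabla v\|_{L^2}$ is nonincreasing and $\|\Delta v\|_{L^2}^2$ is integrable. Hence $\|\hat v(t_1)\|<\nu/12$ for some $t_1$.

Restart the contraction of Lemma 4.1 at $t_1$, using the norm $\sum_k\sup_{|\arg t|<\pi/4}e^{\nu\operatorname{Re}t/2}|a(k,t)|$. The linear term has norm at most $\|\hat v(t_1)\|$, and $B$ has norm at most $\sup_k\sqrt2|k|/(\lambda-\nu/2)<3/\nu$. So $\hat v$ extends analytically to $|\arg(t-t_1)|<\pi/4$, with exponential decay.

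On $[0,t_1]$ the norm $\|\hat v\|$ is bounded. Lemma 4.1 therefore extends $\hat v$ to the discs $t_0+D_\delta$, $0\le t_0\le t_1$, with a common $\delta$ and a common bound. All these extensions agree on overlaps, by Lemma 3.2 and analytic continuation. They cover a sector $|\arg t|<\theta$, in which $\|\hat v(t)\|\le Ce^{-\nu\operatorname{Re}t/2}$.

For $q>0$, $\hat U$ is given by (4.3) with $F(\tau)=\hat v(\tau^{-1/n})-\hat v_0$. If $n\theta>\pi/2$, we may take $\eta$ small, drop the constant $\hat v_0$, and move the vertex to $\beta=0$. Then
$$\|\hat U(\cdot,q)\|\le C\int_0^\infty e^{-c(qr+r^{-1/n})}dr .$$
The claim follows from $qr+r^{-1/n}\ge\frac12\big(qr+q^{1/(n+1)}\big)$. ∎

We now justify keeping $\alpha$ large in Theorem 2.1(iii). Complex singularities are identified as the obstruction in [4, §7]. To produce an example, we use the periodicity in imaginary time of an unstable trajectory, an idea used by Stuke [15] for the nonlinear heat equation.

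**Proposition 5.1.** *For each $n\ge1$ there are $\nu>0$ and smooth real $v_0,f$ such that the classical solution is global, but $\hat U\notin\mathcal A_\alpha$ for some $\alpha>0$.*

*Proof.* We work with planar flows and use two known facts.

(a) Real planar solutions with a smooth steady force are global, smooth for $t>0$, and bounded in every $H^m$ for $t\ge1$ [16].

(b) For small $\nu$, the linearization $L$ of (1.2) at the steady flow $v_*=(\sin2x_2,0,0)$, with $f=4\nu v_*$, has a positive eigenvalue [10], [17, §2].

For $z>0$ write $z-L=(z+\lambda)(I-K_z)$. By (1.3), $K_z$ is compact on $l^1$ and tends to zero in norm as $z\to\infty$. The positive eigenvalues are thus bounded. Choose one, $\sigma$, larger than half their supremum, and let $a_1\ne0$ be an eigenvector representing a real field. By the Fredholm alternative, $\|(m\sigma-L)^{-1}Q(a,b)\|\le C\|a\|\|b\|$ uniformly in $m\ge2$. Define
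$$a_m=(m\sigma-L)^{-1}\sum_{j=1}^{m-1}Q(a_j,a_{m-j}),\qquad Z(\zeta)=\hat v_*+\sum_{m\ge1}a_m\zeta^m .$$
Comparison with the Catalan numbers gives $\|a_m\|\le(4C)^{m-1}\|a_1\|^m$. So $\hat v(t)=Z(e^{\sigma t})$ solves (1.2) for $t$ near $-\infty$, and by (a) it continues to all real $t$.

Suppose the proposition fails for this $\nu$ and $f$. By (1.4), every planar solution with smooth real data then extends analytically to $\Sigma=\{|\arg t|<\pi/(2n)\}$. Applying this to $\hat v(t_0+\cdot)$ as $t_0\to-\infty$ shows that $\hat v$ is entire. It has period $2\pi i/\sigma$, so $Z$ is entire.

By (a), there are $t_j\to\infty$ such that $\hat v(t_j)$ converges in $l^1$ to a smooth datum. Let $b(t)$ be the solution with that datum. Take a vertical segment $I\subset\Sigma$ of length $2\pi/\sigma$. On the triangle with vertex $0$ and base $I$, the function $b$ is bounded and $|k||e^{-\lambda t}|\le C|t|^{-1/2}$. Along each ray $t=re^{i\theta}$ of this triangle, (3.1) shows that $y(r)=\|\hat v(t_j+t)-b(t)\|$ satisfies
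$$y(r)\le y(0)+C\int_0^r(r-s)^{-1/2}y(s)\,ds$$
as long as $y\le1$. The singular Gronwall inequality [9, Lemma 7.1.1] gives $y\le C'y(0)<1$ on the whole triangle for large $j$.

Hence $\hat v$ is uniformly bounded on the segments $t_j+I$. Equivalently, $Z$ is uniformly bounded on a sequence of circles with radii tending to infinity. So $Z$ is constant, contradicting $a_1\neq0$. ∎

## 6. Appendix

### 6.1. Comparison of the conditions on $\alpha$

With $T=\alpha^{-1/n}$, both conditions of [4, Proposition 5.11] have the form
$$4C_2\,\Gamma\big(\tfrac1{2n}\big)\sqrt{T/\nu}\;(\|\hat v_0\|+m)<1,$$
where either $m\ge C_G(\|\hat v_0\|+\|\hat f/\lambda\|)$ or $m=c_1\Gamma(1/n)T\|\hat v_1\|$. The inequality is strict, so we may increase $T$ slightly to have $\alpha>T^{-n}$. By their definitions, the constants satisfy
$$|\mathcal G(q,0;k)|\le\min\big\{\tfrac12C_2\lambda^{-1/2}q^{1/(2n)-1},\ c_1q^{1/n-1}\big\},\qquad\lambda\int_0^\infty|\mathcal G(q,0;k)|\,dq\le C_G .$$
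Since $\mathcal L\,\mathcal G(\cdot,0;k)=(1-e^{-\lambda t})/\lambda$, it follows that $C_2\Gamma(\frac1{2n})\ge2\kappa$, $c_1\Gamma(\frac1n)\ge1$ and $C_G\ge1$. In particular, $8\epsilon(\|\hat v_0\|+m)<1$.

For (2.1) it remains to check that $M\le2(\|\hat v_0\|+m)$. In the first case this follows from $M\le M_0$. In the second, write
$$\hat v^{(0)}=\hat v_0+\lambda^{-1}(1-e^{-\lambda t})\hat v_1-B[\hat v_0,\hat v_0].$$
This gives $M\le\|\hat v_0\|+T\|\hat v_1\|+\epsilon\|\hat v_0\|^2$, which suffices because $\epsilon\|\hat v_0\|<1$.

### 6.2. Optimality of the hypothesis for $n=1$

Take $f=0$ and a shear flow $v_0=(0,0,a(x_1))$ with $\hat v_0\in l^1$. The nonlinearity vanishes, so $\hat v=e^{-\lambda t}\hat v_0$. By Lemmas 3.1 and 3.2, a solution of (1.5) in any $\mathcal A_\alpha$ must equal $-\hat v_0\lambda\Phi(\lambda q)$. The asymptotics $J_1(z)=\sqrt{2/(\pi z)}\cos(z-3\pi/4)+O(z^{-3/2})$ give
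$$\int_0^1\|\hat U(\cdot,q)\|\,dq=\sum_k|\hat v_0(k)|\int_0^{2\sqrt\lambda}|J_1(z)|\,dz\ge c\sum_k|k|^{1/2}|\hat v_0(k)| .$$
For these flows, (1.5) is therefore solvable in $\mathcal A_\alpha$ only if $|k|^{1/2}\hat v_0\in l^1$.

## References

[1] D. M. Ambrose, M. C. Lopes Filho, H. J. Nussenzveig Lopes, *Existence and analyticity of the Lei-Lin solution of the Navier-Stokes equations on the torus*, arXiv:2205.12383.

[2] W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, Birkhäuser, 2001.

[3] H. Bae, *Existence and analyticity of Lei-Lin solution to the Navier-Stokes equations*, Proc. Amer. Math. Soc. 143 (2015).

[4] O. Costin, G. Luo, S. Tanveer, *Integral formulation of 3-D Navier-Stokes and longer time existence of smooth solutions*, arXiv:0808.3721; Commun. Contemp. Math. 13 (2011). Citations refer to the arXiv version.

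[5] O. Costin, S. Tanveer, *Borel summability of Navier-Stokes equation in $\mathbb R^3$ and small time existence*, arXiv:math/0612063.

[6] C. Foias, R. Temam, *Gevrey class regularity for the solutions of the Navier-Stokes equations*, J. Funct. Anal. 87 (1989).

[7] H. Fujita, T. Kato, *On the Navier-Stokes initial value problem I*, Arch. Rational Mech. Anal. 16 (1964).

[8] Y. Giga, H. Jo, A. Mahalov, T. Yoneda, *On time analyticity of the Navier-Stokes equations in a rotating frame with spatially almost periodic data*, Physica D 237 (2008).

[9] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[10] L. D. Meshalkin, Ya. G. Sinai, *Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid*, J. Appl. Math. Mech. 25 (1961).

[11] H. Rosenblatt, S. Tanveer, *Existence, uniqueness, analyticity, and Borel summability for Boussinesq equations*, arXiv:1310.4028.

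[12] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[13] A. D. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. 21 (1980).

[14] M. Sova, *The Laplace transform of analytic vector-valued functions (complex conditions)*, Časopis Pěst. Mat. 104 (1979).

[15] H. Stuke, *Complex time blow-up of the nonlinear heat equation*, arXiv:1812.10707.

[16] R. Temam, *Navier-Stokes Equations and Nonlinear Functional Analysis*, 2nd ed., SIAM, 1995.

[17] S. Vasudevan, *Instability of unidirectional flows for the 2D Navier-Stokes equations and related $\alpha$-models*, arXiv:2011.02244.
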